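\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The noise threshold for random attractors of evolution equations
driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor depending only on the Hurst parameter $H$, how strong a nonlinear multiplicative fractional noise has to be before a dissipative semilinear parabolic equation can lose its random attractor. The result covers trace class noise for every $H\in(1/4,1)$ and scalar noise for every $H\in(0,1)$. Below the threshold every equation has a unique random attractor, and above it we construct equations that have none. If the diffusion coefficient grows sublinearly, the threshold is infinite and no smallness condition is needed. For growth of order less than one we also prove that the attractor has finite fractal dimension, provided that the eigenvalues of the linear part grow at least polynomially.
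\end{abstract}

\noindent\textbf{Key words.} Random attractors; fractional Brownian motion; rough evolution equations; random dynamical systems; fractal dimension.

\smallskip
\noindent\textbf{AMS subject classifications.} 37L55, 60H15, 60L50, 37L30, 60G22.

\section{Introduction}

We study the long-time behavior of
\begin{equation}\label{eq}
du=(Au+F(u))\,dt+G(u)\,d\omega,\qquad u(0)=u_0,
\end{equation}
in a Hilbert space $V$. Here $-A$ is positive with compact inverse, $F$ and $G$ grow at most linearly, and $\omega$ is a fractional Brownian motion (fBm) with Hurst parameter $H$ and trace class covariance $Q$. Gao, Garrido-Atienza and Schmalfu{\ss} \cite{GGS} proved that \eqref{eq} has a random attractor if $H>1/2$ and $\operatorname{tr}Q$ is sufficiently small. They take $F=0$ and indicate that a small Lipschitz drift could be added. Our purpose is to find out when a restriction on the noise is needed, and what its correct form is.

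Five numbers enter the answer: the noise intensity $\sigma=(\operatorname{tr}Q)^{1/2}$, the dissipation rate $\lambda$ of the drift, a bound $K\ge\lambda$ for the growth rate of $F$, the Lipschitz constant $L$ of $G$, and a bound $\gamma\le L$ for $\|G(u)\|/|u|$ at infinity. Precise definitions are given in Section \ref{s3}. Put
\begin{equation}\label{Theta}
\Theta=\frac{\sigma\,\gamma^{H}(LK)^{1-H}}{\lambda}.
\end{equation}
We prove that there are constants $0<c_H\le C_H$, depending only on $H$, with the following properties. If $\Theta<c_H$, then \eqref{eq} has a unique random attractor (Theorem \ref{main}). For every choice of the five numbers with $\Theta>C_H$, some equation with these data has no random attractor (Theorem \ref{sharp}). Both statements hold for all $H>1/4$, which is the range where a multidimensional fBm has a canonical rough path lift. For scalar noise they hold for all $H\in(0,1)$.

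For $H>1/2$ and $F=0$ our assumptions on the coefficients are those of \cite{GGS}, and the condition reads
\[
\gamma^{2H}L^{2-2H}\operatorname{tr}Q<c_H^2\lambda_1^{2H},
\]
where $\lambda_1$ is the first eigenvalue of $-A$. It is optimal up to the constant within this smaller class too, for instance when $A$ is a Dirichlet Laplacian (Theorem \ref{sharp0}). If $G$ is bounded, or only satisfies $\|G(u)\|=o(|u|)$, then $\Theta=0$ and the attractor exists for every $Q$. If $\|G(u)\|=O(|u|^\vartheta)$ with $\vartheta<1$ and the eigenvalues grow at least polynomially, it has finite fractal dimension (Theorem \ref{dim}). Optimality always refers to the class of equations with given data, and we do not determine the best constants.

Let us compare this with the work that followed \cite{GGS}. Yang, Lin and Zeng \cite{YLZ} and Blessing and Seitz \cite{BS} obtained attractors for parabolic equations with finite-dimensional rough noise and $H\in(1/3,1/2]$. Their conditions tie the size of $G$ and of the noise to the decay rate of the semigroup, even for bounded $G$, and a bound for the dimension is left open in \cite{BS}. On the other hand, \cite{BS} allows Banach scales and coefficients that lose regularity, which we do not consider. For ordinary differential equations, Duc and Hong \cite{DH} gave an explicit smallness criterion in terms of the Lipschitz constant of $G$, and Duc \cite{Duc} treated bounded $G$ without smallness; see also Duc and Jost \cite{DJ}. Zhang, Zhang and Huang \cite{ZZH} likewise need no smallness for lattice equations with bounded diffusion. There the linear part is bounded, and a flow transformation is used.

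Our argument replaces the stopping times of \cite{GGS} by a fixed time step $h$ of order $\gamma/(LK)$. On one step we bound the stochastic convolution by the actual size of $F$ and $G$ and by the displacement $|(\id-S(h))u_0|$ caused by the semigroup $S$, rather than by $|u_0|$. The displacement is then absorbed by adding a multiple of $((\id-S(h))u,u)$ to the energy $|u|^2$.

Several tools are adapted from earlier work. The dyadic estimate of convolutions goes back to Gubinelli and Tindel \cite{GT}, see also \cite{GHN}. Lipschitz conditions on $DG\,G$ were used by Lejay \cite{Lej} and by Hesse and Neam\c{t}u \cite{HN}. Euler steps are compared with an ordinary differential equation as in \cite{Bai,BGLY}, and the covering argument for the dimension is in the spirit of Debussche \cite{Deb}. For well-posedness we refer to \cite{CGGS} if $H>1/2$, to \cite{GHN,HN} if $H>1/3$, and to Vaskouski and Firsau \cite{VF} if $H>1/4$. We include a construction of the solution because it follows at once from estimates that we need anyway.

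Section \ref{s2} contains preliminaries. Section \ref{s3} is deterministic and provides the cocycle and the dissipative estimate. Section \ref{s4} treats the fBm, proves the main theorems and gives the counterexamples. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{s2}

We fix $H\in(0,1)$ and set $N=\lfloor 1/H\rfloor$, $\beta=\frac12(H+\frac1{N+1})$ and $\alpha=\frac{N-1}{N+1}$. Then
\begin{equation}\label{expo}
\tfrac1{N+1}<\beta<H,\qquad \alpha\le(N-1)\beta,\qquad \alpha+\beta<1<\alpha+2\beta .
\end{equation}
For $H>1/2$ we have $N=1$ and $\alpha=0$. The letter $C$ denotes constants that depend only on $H$, whereas $c$ may depend on the equation. We write $c_R$ for a bound of the form $c(1+R)^c$.

\subsection{Dynamical systems}

Let $(V,(\cdot,\cdot),|\cdot|)$ be a separable Hilbert space and $(\theta_t)_{t\in\R}$ a measurable, measure preserving flow on $(\Omega,\mathcal F,\PP)$. A \emph{continuous random dynamical system} is a measurable map $\varphi:\R^+\times\Omega\times V\to V$, continuous in the last variable, such that $\varphi(0,\omega,\cdot)=\id$ and $\varphi(t+s,\omega,\cdot)=\varphi(t,\theta_s\omega,\varphi(s,\omega,\cdot))$.

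A nonempty closed random set $D$ is \emph{tempered} if $\log^+\sup_{u\in D(\theta_t\omega)}|u|=o(|t|)$ as $t\to\pm\infty$ for all $\omega$. A random set $D_0$ is \emph{absorbing} if, for every tempered $D$ and every $\omega$, we have $\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega))\subset D_0(\omega)$ for large $t$. A \emph{random attractor} is a compact tempered random set $\aA$ such that $\varphi(t,\omega,\aA(\omega))=\aA(\theta_t\omega)$ and
\[
\lim_{t\to\infty}\operatorname{dist}\big(\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega)),\aA(\omega)\big)=0
\]
for all $\omega$ and all tempered $D$, where dist is the Hausdorff semidistance.

\begin{theorem}[see \cite{FS}]\label{FS}
A continuous random dynamical system with a compact tempered absorbing set has a unique random attractor.
\end{theorem}

\subsection{An estimate for convolution integrals}

Let $-A$ be self-adjoint on $V$ with orthonormal eigenbasis $(e_i)$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$, and let $S(t)=e^{tA}$. We denote by $V_r$, $r\in\R$, the usual scale of spaces with norms $|v|_r=|(-A)^rv|$. On $V$ we also use
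\[
|v|_*=\inf_{y\in V}\big(|v-y|+|y|_{-\alpha}\big).
\]
If a linear operator has norm at most $\epsilon$ for both $|\cdot|$ and $|\cdot|_{-\alpha}$, the same is true for $|\cdot|_*$. For $0\le s<t\le1$ we have
\begin{gather}
|S(t)v|_*\le|v|_*\le|v|,\qquad |S(t)v|\le t^{-\alpha}|v|_*,\label{S1}\\
|(S(t)-S(s))v|\le\frac{t-s}{t}|(\id-S(1))v|,\qquad
|(S(t)-S(s))v|_*\le4\frac{t-s}{t^{1-\alpha}}|(\id-S(1))v|,\label{S2}
\end{gather}
and $|(\id-S(1))v|\le|v|$. Indeed, \eqref{S1} follows from $y^\alpha e^{-y}\le1$. By concavity,
$e^{-\lambda_is}-e^{-\lambda_it}\le\frac{t-s}t(1-e^{-\lambda_it})$, which gives the first part of \eqref{S2}. For the second part, measure the modes with $\lambda_i\le1$ in $|\cdot|$ and use $\lambda_i\le2(1-e^{-\lambda_i})$. Measure the other modes in $|\cdot|_{-\alpha}$ and use $1-e^{-\lambda_it}\le(\lambda_it)^\alpha$ and $1\le2(1-e^{-\lambda_i})$.

It is essential for us that the constants in the next lemma do not depend on $A$. We put
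\[
w(s,t)=(t-s)^{\alpha+\beta}+(t-s)t^{\alpha-1}.
\]

\begin{lemma}\label{sew}
There is $\epsilon_0\in(0,1]$, depending only on $H$, with the following property. For $f_1,f_2\in C([0,1];V)$ and $u_0\in V$ let
\[
u(t)=S(t)u_0+\int_0^tS(t-r)(f_1+f_2)(r)\,dr,\qquad z_{s,t}=\int_s^tS(t-r)f_2(r)\,dr,
\]
and $m=|(\id-S(1))u_0|+\sup|f_1|$. Let $E_{s,t}\in V$, $0\le s<t\le1$, satisfy $E_{s,t}=\int_s^tf_2(r)\,dr+o(t-s)$ uniformly, and put $\rho_{s,t}=u(t)-u(s)-E_{s,t}$. Suppose that for some $\kappa\ge0$ and $0\le\epsilon\le\epsilon_0$, all $s<t$ and $r=(s+t)/2$,
\[
|E_{s,t}|\le\kappa(t-s)^\beta,\qquad
|E_{s,r}+E_{r,t}-E_{s,t}|_*\le(r-s)^\beta\big(\epsilon|\rho_{s,r}|_*+\kappa w(s,r)\big).
\]
Then $|z_{s,t}|\le C(\kappa+\epsilon m)(t-s)^\beta$ and $|\rho_{s,t}|_*\le C(\kappa+m)w(s,t)$.
\end{lemma}

The proof is given in the Appendix.

\subsection{Iterated integrals}

The noise takes values in a separable Hilbert space $U$. We work in the truncated tensor algebra $\bigoplus_{j=0}^NU^{\otimes j}$ with the Hilbert tensor norms. Let $\gG$ be the image under the exponential of the closed Lie algebra generated by $U$. For $g=(1,g^1,\dots,g^N)\in\gG$ put $\|g\|=\max_{j\ge1}|g^j|^{1/j}$. The \emph{lift} of a path $x\in C^1(\R;U)$ is given by
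\[
\bx^j_{s,t}=\int_{s<r_1<\dots<r_j<t}dx(r_1)\otimes\dots\otimes dx(r_j).
\]
It satisfies $\bx_{s,t}\in\gG$ and $\bx_{s,r}\otimes\bx_{r,t}=\bx_{s,t}$. See \cite[Chapter 7]{FV} for finite dimensions; the general case follows by projection. For a compact interval $I$ we set
\[
\tn{\bx}_I=\sup_{s<t\in I}\frac{\|\bx_{s,t}\|}{(t-s)^\beta},\qquad
d_I(\bx,\tilde\bx)=\max_{1\le j\le N}\sup_{s<t\in I}\frac{|\bx^j_{s,t}-\tilde\bx^j_{s,t}|}{(t-s)^{j\beta}}.
\]
For $H>1/2$ these are the ordinary H\"older seminorms of $x$ and $x-\tilde x$.

\section{Evolution equations driven by a rough path}\label{s3}

We write $L_2$ for spaces of Hilbert--Schmidt operators and $\|\cdot\|$ for their norms. Given $G:V\to L_2(U,V)$, define $G_0(u)=u$, $G_1=G$ and
\[
G_{j+1}(u)(y\otimes\xi)=\big(DG_j(u)[G(u)y]\big)\xi,\qquad y\in U,\ \xi\in U^{\otimes j}.
\]
Let $0<\lambda\le K$, $L>0$ and $0\le\gamma\le L$. Our assumptions are the following.

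\begin{itemize}
\item[(F)] $F:V\to V$ is Lipschitz continuous, and
\[
\limsup_{|u|\to\infty}\frac{|F(u)|}{|u|}\le K,\qquad
\limsup_{|u|\to\infty}\frac{(F(u),u)}{|u|^2}\le\lambda_1-\lambda .
\]
\item[(G)] For $W=V$ and $W=V_{-\alpha}$, the map $G$ is, or extends to, a $C^{N+1}$ map $W\to L_2(U,W)$ with bounded derivatives of orders $1,\dots,N+1$. For $1\le j\le N$ the map $G_j:W\to L_2(U^{\otimes j},W)$ has Lipschitz constant at most $L^j$. Moreover, in the norms of $V$,
\[
\limsup_{|u|\to\infty}\frac{\|G(u)\|}{|u|}\le\gamma .
\]
\end{itemize}

The last condition always holds with $\gamma=L$. For $H>1/2$ and $U=V$, (G) is therefore exactly the assumption of \cite{GGS}. For smaller $H$, a suitable $L$ exists for instance if $G$ has the stated smoothness and is bounded or affine on both spaces. If $F=0$ we may take $K=\lambda=\lambda_1$. No condition is imposed on the size of the Lipschitz constant of $F$.

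By (G), $G_j$ is of class $C^{N+2-j}$ on both spaces, its derivatives are bounded by $c_R$ for $|u|\le R$, and
\begin{equation}\label{Gj}
\|G_j(u)\|\le L^{j-1}\|G(u)\|,\qquad 1\le j\le N.
\end{equation}
For $g,k\in\gG$ we introduce the Euler step and its defect,
\[
P_g(u)=\sum_{j=0}^NG_j(u)g^j,\qquad \Phi(u,g,k)=P_k(P_g(u))-P_{g\otimes k}(u).
\]

\begin{lemma}\label{euler}
Let $L=1$, and let $g,k,\tilde g,\tilde k\in\gG$ have norms at most $\tau\le1$. Then
\[
|\Phi(u,g,k)|\le C\tau^{N+1}\|G(u)\|.
\]
If $|u|,|\tilde u|\le R$ and $|g^j-\tilde g^j|,|k^j-\tilde k^j|\le d\,\tau^j$ for all $j$, then
\[
|\Phi(u,g,k)-\Phi(\tilde u,\tilde g,\tilde k)|\le c_R\tau^{N+1}(|u-\tilde u|+d).
\]
\end{lemma}

This lemma is also proved in the Appendix. We now fix a number $\delta\in(\gamma/L,1]\cup\{1\}$ and put
\begin{equation}\label{const}
h=\frac{\delta}{8K},\qquad a=\frac{\lambda}{2K},\qquad \eta=10^{-4}a,\qquad \mu=\min\{\lambda_1-\lambda/2,\,2K\}.
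\end{equation}
Note that $a\delta=4\lambda h$ and $|\mu|\le2K$. For every sufficiently large $c_0$ and all $u\in V$,
\begin{equation}\label{c0}
|F(u)|\le2K(|u|+c_0),\quad \|G(u)\|\le\delta L(|u|+c_0),\quad (F(u),u)\le\mu|u|^2+\lambda c_0^2 .
\end{equation}

\subsection{The non-autonomous dynamical system}

If $\omega$ is replaced by a $C^1$ path $x$, then \eqref{eq} has a unique global mild solution $u$ in the classical sense. For $I=[s,s+\tau]$ we define
\begin{gather*}
X_I=L\tau^\beta\tn{\bx}_I,\qquad b_I=|(\id-S(\tau))u(s)|,\qquad M_I=\sup_I|u|+c_0,\\
Z_I=\sup_{t\in I}\Big|u(t)-S(t-s)u(s)-\int_s^tS(t-r)F(u(r))\,dr\Big|.
\end{gather*}
Thus $Z_I$ is the size of the stochastic convolution on $I$. We call an integer $n$ \emph{admissible} for $I$ if
\begin{equation}\label{adm}
n>(C_1X_I/\eta)^{N+1},
\end{equation}
where $C_1$ is the constant of the next lemma.

\begin{lemma}\label{apriori}
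There is $C_1$, depending only on $H$, such that for every $n$ admissible for $I$
\begin{equation}\label{Z}
Z_I\le\eta\Big(b_I+\tau\sup_I|F(u)|+\frac nL\sup_I\|G(u)\|\Big).
\end{equation}
If in addition $\tau\le h$, then
\begin{equation}\label{crude}
M_I\le2^n(|u(s)|+c_0).
\end{equation}
\end{lemma}

\begin{proof}
The function $u(s+\tau\,\cdot)$ solves the equation with data $\tau A$, $\tau F$, $G/L$ and path $Lx(s+\tau\,\cdot)$. This scaling multiplies $|\cdot|_{-\alpha}$ by a constant, so it does not change operator norms on $V_{-\alpha}$. To prove \eqref{Z} we may therefore assume $I=[0,1]$ and $L=1$. Write $X=X_I$, $b=b_I$, $m_F=\sup_I|F(u)|$ and $m_G=\sup_I\|G(u)\|$.

Suppose first that $NX\le\epsilon_0$. We apply Lemma \ref{sew} with $f_1=F(u)$, $f_2=G(u)\dot x$ and
$E_{s,t}=P_{\bx_{s,t}}(u(s))-u(s)$. By \eqref{Gj}, $|E_{s,t}|\le NXm_G(t-s)^\beta$. Let $r=(s+t)/2$, $g=\bx_{s,r}$ and $k=\bx_{r,t}$. Since $u(r)=P_g(u(s))+\rho_{s,r}$, we have
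\begin{equation}\label{defect}
E_{s,r}+E_{r,t}-E_{s,t}=\Phi(u(s),g,k)+T\rho_{s,r},
\end{equation}
where
\[
Tv=\sum_{j=1}^N\int_0^1\Big(DG_j\big((1-q)P_g(u(s))+qu(r)\big)[v]\Big)k^j\,dq.
\]
By (G), the norm of $T$ for $|\cdot|_*$ is at most $NX(r-s)^\beta$. By Lemma \ref{euler} and \eqref{expo},
$|\Phi(u(s),g,k)|\le CXm_G(r-s)^{\alpha+2\beta}$. So Lemma \ref{sew} applies with $\kappa=CXm_G$ and $\epsilon=NX$. It gives
\begin{equation}\label{rho}
|\rho_{s,t}|_*\le C(b+m_F+m_G)w(s,t)
\end{equation}
and $Z_I\le CX(b+m_F+m_G)$. Undoing the scaling, we obtain for any interval $I$ of length $\tau$
\begin{equation}\label{local}
Z_I\le CX_I\Big(b_I+\tau\sup_I|F(u)|+\frac1L\sup_I\|G(u)\|\Big)\qquad\text{if }NX_I\le\epsilon_0 .
\end{equation}

Now let $X$ be arbitrary, and divide $[0,1]$ into equal intervals $I_0,\dots,I_{n-1}$. Then $X_{I_j}\le Xn^{-\beta}$, and by \eqref{expo} and \eqref{adm}
\begin{equation}\label{small}
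Xn^{-\beta}(1+\log n)\le CXn^{-1/(N+1)}\le C\eta/C_1 .
\end{equation}
For large $C_1$ we may thus use \eqref{local} on each $I_j$. We have
\[
u(j/n)=S(j/n)u(0)+\sum_{i<j}S\big((j-i-1)/n\big)y_i,\qquad |y_i|\le Z_{I_i}+m_F/n,
\]
so \eqref{S2} yields $b_{I_j}\le b/(j+1)+\sum_{i<j}|y_i|/(j-i)$. With $\Sigma=\sum_jZ_{I_j}$ it follows that $\sum_jb_{I_j}\le(1+\log n)(b+m_F+\Sigma)$. Summing \eqref{local} over $j$ we get
\[
\Sigma\le CXn^{-\beta}(1+\log n)\,(b+2m_F+nm_G+\Sigma).
\]
By \eqref{small} the factor in front of the last bracket is at most $\eta/4$ if $C_1$ is large. Since $Z_I\le\Sigma$, this proves \eqref{Z}.

For \eqref{crude} we return to the original variables. The number $1$ is admissible for each of the $n$ equal subintervals $J=[r,r+\tau/n]$ of $I$. By \eqref{Z} and \eqref{c0}, $Z_J\le3\eta M_J\le M_J/4$. Also $h\sup_J|F(u)|\le M_J/4$. Hence $M_J\le|u(r)|+c_0+M_J/2$, that is, $M_J\le2(|u(r)|+c_0)$. It remains to iterate.
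\end{proof}

\begin{lemma}\label{diff}
Let $u,\tilde u$ be solutions on $I=[s,s+\tau]$ for the $C^1$ paths $x,\tilde x$. Suppose that $\sup_I|u|$, $\sup_I|\tilde u|$, $\tn{\bx}_I$ and $\tn{\tilde\bx}_I$ are at most $R$, where $R\ge1$. If $\tau\le1/c_R$ for a suitable $c_R$, then
\[
\sup_{t\in I}\big|u(t)-\tilde u(t)-S(t-s)(u(s)-\tilde u(s))\big|\le\tfrac18\big(|u(s)-\tilde u(s)|+d_I(\bx,\tilde\bx)\big).
\]
\end{lemma}

\begin{proof}
Let $d=d_I(\bx,\tilde\bx)$, $D=d+\sup_I|u-\tilde u|$ and $X=L\tau^\beta R$. We may assume $\tau\le1$ and $NX\le\epsilon_0$, and we scale as in the previous proof. Both lifts then have seminorm at most $X$, and $|\bx^j_{s,t}-\tilde\bx^j_{s,t}|\le d\,(X(t-s)^\beta)^j$. Hence $|E_{s,t}-\tilde E_{s,t}|\le c_RXD(t-s)^\beta$. The difference of the right hand sides of \eqref{defect} for the two solutions is
\[
(\Phi-\tilde\Phi)+(T-\tilde T)\tilde\rho_{s,r}+T(\rho_{s,r}-\tilde\rho_{s,r}).
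\]
Lemma \ref{euler} bounds the first term by $c_RXD(r-s)^{\alpha+2\beta}$. The operator $T-\tilde T$ has norm at most $c_RXD(r-s)^\beta$ on $V$ and on $V_{-\alpha}$, and $|\tilde\rho_{s,r}|_*\le c_Rw(s,r)$ by \eqref{rho}. Thus Lemma \ref{sew} applies to $u-\tilde u$ with $\kappa=c_RXD$, $\epsilon=NX$ and $m\le cD$.

Adding the contribution of the drift, we see that the supremum in the statement is at most $c_R(X+\tau)D$. This is at most $D/9$ if $\tau\le1/c_R$, with a larger $c_R$. Then $D\le d+|u(s)-\tilde u(s)|+D/9$, and the claim follows.
\end{proof}

Let $C_0(\R;U)$ be the space of continuous paths vanishing at zero, with the shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Fix a smooth, compactly supported mollifier and a sequence $\varepsilon_k\downarrow0$. Let $\omega^k$ be the mollification of $\omega$ at scale $\varepsilon_k$. We denote by $\Omega_0$ the set of those $\omega$ for which the lifts of $\omega^k$ form a Cauchy sequence for every $d_I$, and by $\bom$ their limit. Since $(\theta_t\omega)^k=\omega^k(t+\cdot)-\omega(t)$, the Borel set $\Omega_0$ is $\theta$-invariant, and the lift of $\theta_t\omega$ is the shifted lift of $\omega$.

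\begin{lemma}\label{cocycle}
For $\omega\in\Omega_0$ the solutions driven by $\omega^k$ converge, uniformly for $(t,u_0)$ in bounded sets, to a limit $\varphi(t,\omega,u_0)$. The map $\varphi$ is a measurable cocycle and is continuous in $(t,u_0)$. For $t>0$, $\varphi(t,\omega,\cdot)$ maps bounded sets to relatively compact sets. Lemmas \ref{apriori} and \ref{diff} remain valid for paths in $\Omega_0$.
\end{lemma}

\begin{proof}
By \eqref{crude}, the approximating solutions are bounded uniformly in $k$ for bounded $(t,u_0)$. Iterating Lemma \ref{diff} shows that they form a Cauchy sequence. The limit inherits continuity, measurability and the cocycle property. It also inherits the two lemmas, because \eqref{adm} is an open condition. Finally, \eqref{local} gives
\[
\varphi(t,\omega,u_0)=S(\tau)\varphi(t-\tau,\omega,u_0)+O(\tau^\beta)\qquad\text{as }\tau\downarrow0,
\]
uniformly for bounded $u_0$. Since $S(\tau)$ is compact, the image of a bounded set is totally bounded.
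\end{proof}

We take $\varphi$ as the solution of \eqref{eq}. It agrees with any notion of solution that extends the classical one continuously in the rough path. For $H=1/2$ it corresponds to the Stratonovich lift.

In the setting of \cite{CGGS,GGS}, where $H>1/2$, it is the pathwise mild solution used there. Indeed, \eqref{local} and the decomposition \eqref{dec} below show that the approximations minus $S(\cdot)u_0$ are bounded in the $\beta$-H\"older norm. For $u_0\in V_\beta$ we can therefore pass to the limit in each coordinate of the Young integral, and the two solutions coincide by uniqueness. By continuity they coincide for all $u_0\in V$.

\subsection{A dissipative estimate}

With the constants \eqref{const} we define
\[
B=\id-S(h),\qquad \Psi(u)=|u|^2+\frac\eta\delta(Bu,u).
\]
Then $|u|^2\le\Psi(u)\le(1+\eta/\delta)|u|^2$. The point of the next lemma is that the exponent in \eqref{lyap} is proportional to $h$, however small $\delta$ is.

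\begin{lemma}\label{dissip}
Let $\omega\in\Omega_0$ and $u=\varphi(\cdot,\omega,u_0)$, and let $Z,M,b$ refer to the interval $[0,h]$. If $Z\le M/4$, then
\begin{equation}\label{energy}
M^2\le8(|u_0|^2+c_0^2),\qquad |u(h)|^2\le\Big(1-\frac{a\delta}8\Big)|u_0|^2+5MZ+c_0^2 .
\end{equation}
Without any condition on $Z$, every $n$ admissible for $[0,h]$ satisfies
\begin{equation}\label{lyap}
\Psi(u(h))\le e^{\lambda h(n^2-2)/4}\,\Psi(u_0)+e^{3n}c_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\le M/4$. Since $h\sup|F(u)|\le\delta M/4$, we have $M\le|u_0|+c_0+M/2$, which gives the first inequality. Let $v$ solve $v'=Av+F(u)$, $v(0)=u_0$. Then $|u-v|\le Z$ and $\big||u|^2-|v|^2\big|\le3MZ$. By \eqref{c0},
\[
\frac12\frac{d}{dt}|v|^2\le-\lambda_1|v|^2+\mu|u|^2+\lambda c_0^2+2KMZ\le-\frac\lambda2|v|^2+\lambda c_0^2+8KMZ .
\]
Hence $|v(h)|^2\le e^{-a\delta/4}|u_0|^2+c_0^2+2MZ$, and \eqref{energy} follows.

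To prove \eqref{lyap}, assume first that $12\eta n\delta\le1$. By \eqref{Z} and \eqref{c0},
\[
Z\le\eta b+2\eta n\delta M\le M/4 ,
\]
so \eqref{energy} is available. The vector $f=u(h)-S(h)u_0$ satisfies $|f|\le\eta b+n\delta M$. Since $0\le B\le\id$ and $B-BS(h)^2\ge B^2$,
\begin{align*}
(Bu(h),u(h))-(Bu_0,u_0)&\le-b^2+2b|f|+|f|^2\\
&\le-\tfrac12b^2+3|f|^2\le-\tfrac38b^2+6n^2\delta^2M^2 .
\end{align*}
Moreover, $5MZ\le\frac{\eta}{8\delta}b^2+60\eta\delta n^2M^2$. Together with \eqref{energy} this yields
\[
\Psi(u(h))\le\Psi(u_0)-\frac{a\delta}8|u_0|^2-\frac{\eta}{4\delta}b^2+66\eta\delta n^2M^2+c_0^2 .
\]
We insert $(Bu_0,u_0)\le b|u_0|\le b^2/(4\delta)+\delta|u_0|^2$ and the bound for $M^2$, and obtain
\[
\Psi(u(h))\le\Big(1-\frac{a\delta}8+529\eta\delta n^2\Big)\Psi(u_0)+(1+n^2)c_0^2 .
\]
As $529\eta\le a/16$ and $a\delta=4\lambda h$, this implies \eqref{lyap}.

If $12\eta n\delta>1$, then $\eta/\delta\le n$, and \eqref{crude} gives
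\[
\Psi(u(h))\le2(1+n)4^n(|u_0|^2+c_0^2)\le e^{3n}(\Psi(u_0)+c_0^2).
\]
In this case $3n+a\delta/8\le4n\le48\eta\delta n^2\le a\delta n^2/16$, so \eqref{lyap} holds again.
\end{proof}

\section{Random attractors for equations with fractional Brownian motion}\label{s4}

Let $Q$ be a nonnegative symmetric trace class operator on $U$ and $\sigma^2=\operatorname{tr}Q$. Let $\PP$ be the law on $C_0(\R;U)$ of the fBm with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})Q$. Its increments are stationary and Gaussian, and their correlations tend to zero. Hence $\theta$ preserves $\PP$ and is mixing. In particular, the flow and each map $\theta_t$, $t\ne0$, are ergodic. From now on we assume that
\begin{equation}\label{range}
H>1/4\quad\text{or}\quad Q\text{ has rank one.}
\end{equation}

\begin{lemma}\label{lift}
The sequence $(\varepsilon_k)$ can be chosen so that $\PP(\Omega_0)=1$. For $p<\infty$ and $\tau>0$,
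\[
\big\|\,\tn{\bom}_{[-\tau,\tau]}\big\|_{L^p(\PP)}\le C_p\,\sigma\tau^{H-\beta},
\]
where $C_p$ depends only on $H$ and $p$.
\end{lemma}

\begin{proof}
We use the following known fact, see \cite{CQ} and \cite[Chapter 15]{FV}. For a standard finite-dimensional fBm with $H>1/4$, the iterated integrals of order $j\le N$ of the mollified paths converge in the $j\beta$-H\"older seminorm on compact intervals, in every $L^p(\PP)$. (The H\"older form follows from the convergence at fixed times by self-similarity, stationarity and Kolmogorov's criterion for rough paths.) In dimension one this holds for all $H$, since then $\bx^j_{s,t}=(x(t)-x(s))^j/j!$.

Expand $\omega$ in an eigenbasis of $Q$, with eigenvalues $q_i$. The coordinate $(i_1,\dots,i_j)$ of the lift of the mollified path is $(q_{i_1}\cdots q_{i_j})^{1/2}$ times an iterated integral of the above kind, and only finitely many different laws occur. We have $\sum q_{i_1}\cdots q_{i_j}=\sigma^{2j}$. Minkowski's inequality, applied to the squares of the seminorms, therefore gives convergence in $U^{\otimes j}$ and the bound $C_p\sigma^j$ for level $j$ on $[-1,1]$. A subsequence converges almost surely on all compact intervals. The dependence on $\tau$ follows from self-similarity.
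\end{proof}

\subsection{Existence and dimension of the attractor}

We can now prove our main result.

\begin{theorem}\label{main}
There is $c_H>0$, depending only on $H$, with the following property. Assume {\rm(F)}, {\rm(G)}, \eqref{range} and
\[
\sigma\,\gamma^H(LK)^{1-H}<c_H\,\lambda .
\]
Then, on a $\theta$-invariant set $\Omega$ of full measure, the random dynamical system $\varphi$ generated by \eqref{eq} has a unique random attractor. In particular, if $\|G(u)\|=o(|u|)$ as $|u|\to\infty$, this holds whatever the size of $Q$.
\end{theorem}

\begin{proof}
Choose $\delta\in(\gamma/L,1]\cup\{1\}$ such that $\sigma(\delta L)^H(LK)^{1-H}<c_H\lambda$, and put
\begin{equation}\label{n}
Y(\omega)=C_1\eta^{-1}Lh^\beta\tn{\bom}_{[-h,h]},\qquad n(\omega)=1+\lfloor Y(\omega)^{N+1}\rfloor .
\end{equation}
By Lemma \ref{lift} and \eqref{const},
\[
\|Y\|_{L^{2N+2}}\le C\frac K\lambda L\sigma\Big(\frac\delta K\Big)^H\le Cc_H .
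\]
Since $n^2\le1+3Y^{2N+2}$, we can fix $c_H$, depending only on $H$, so that $\EE n^2<2$.

Let $J_\omega(s,t)=\int_s^tn(\theta_r\omega)^2dr$, and let $\Omega$ consist of those $\omega\in\Omega_0$ for which $J_\omega(0,t)/t\to\EE n^2$ as $t\to\pm\infty$. This set is invariant, and it has full measure by the ergodic theorem. As in \cite{GGS}, we bound sums over time steps by such integrals. Every $n(\theta_r\omega)$ with $r\in[s,s+h]$ is admissible for $[s,s+h]$ and for its subintervals. The smallest of these numbers satisfies
\begin{equation}\label{least}
n\le n^2\le J_\omega(s,s+h)/h .
\end{equation}
For $i\ge0$ define
\[
\Lambda_i(\omega)=\exp\Big(\frac\lambda4\big(J_\omega(-ih,0)-2ih\big)+\frac3hJ_\omega(-(i+1)h,-ih)\Big).
\]
Let $t\in[kh,(k+1)h]$. We apply \eqref{crude} on $[-t,-kh]$ and \eqref{lyap} on the $k$ following steps. By \eqref{least},
\begin{equation}\label{pull}
|\varphi(t,\theta_{-t}\omega,u_0)|^2\le c\,\Lambda_k(\omega)(1+|u_0|^2)+c_0^2\sum_{i\ge0}\Lambda_i(\omega).
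\end{equation}

For $\omega\in\Omega$ and $\epsilon>0$ we have $|J_\omega(s,t)-(t-s)\EE n^2|\le\epsilon(|s|+|t|)+c(\epsilon,\omega)$ for all $s,t$. With $\nu=\lambda h(2-\EE n^2)/4>0$ it follows that, for every $\epsilon>0$,
\[
\Lambda_i(\theta_t\omega)\le c(\epsilon,\omega)\,e^{-\nu i+\epsilon(i+|t|)},\qquad i\ge0,\ t\in\R .
\]
So the series in \eqref{pull} converges and is tempered. The first term in \eqref{pull} tends to zero, uniformly for $u_0\in D(\theta_{-t}\omega)$, whenever $D$ is tempered. Hence the closed ball $D_0(\omega)$ with center $0$ and squared radius $1+c_0^2\sum_i\Lambda_i(\omega)$ is tempered and absorbing.

The closure of $\varphi(h,\theta_{-h}\omega,D_0(\theta_{-h}\omega))$ is a random set, because $\varphi$ is continuous and $V$ is separable. It is absorbing by the cocycle property, compact by Lemma \ref{cocycle}, and tempered by \eqref{crude} and \eqref{least}. Theorem \ref{FS} completes the proof.
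\end{proof}

By fractal dimension we mean the upper box-counting dimension in $V$.

\begin{theorem}\label{dim}
Assume {\rm(F)}, {\rm(G)}, \eqref{range} and $\|G(u)\|\le c(1+|u|^\vartheta)$ for some $\vartheta\in[0,1)$. Then, whatever the size of $Q$, the radius $R(\omega)=\max_{u\in\aA(\omega)}|u|$ of the attractor has moments of all orders. If moreover $\inf_i\lambda_i\,i^{-\varsigma}>0$ for some $\varsigma>0$, then the fractal dimension of $\aA(\omega)$ is almost surely bounded by a finite deterministic constant.
\end{theorem}

\begin{proof}
The attractor exists by Theorem \ref{main}. We now take $\delta=1$ and define $n(\omega)$ by \eqref{n}, so that $n$ has all moments. The estimates of Section \ref{s3} are pathwise, and $c_0$ may be enlarged in them. By Young's inequality we can choose $c_0(\omega)=c\,n(\omega)^{1/(1-\vartheta)}$ such that, besides \eqref{c0}, we have $n\|G(u)\|/L\le|u|+c_0$. Then \eqref{Z} gives $Z\le3\eta M$ on $[0,h]$. From \eqref{energy} and the invariance of $\aA$ we get
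\[
R(\theta_h\omega)^2\le(1-a/10)R(\omega)^2+2c_0(\omega)^2 .
\]
As $R$ is tempered, $R(\omega)^2\le2\sum_{i\ge1}(1-a/10)^{i-1}c_0(\theta_{-ih}\omega)^2$. This proves the first claim.

By \eqref{energy}, solutions starting in $\aA(\omega)$ are bounded on $[0,h]$ by $3(R(\omega)+c_0(\omega))$. Hence there is an integer $k(\omega)$, with all moments, such that Lemma \ref{diff} applies to these solutions on every subinterval of length $\tau=h/k(\omega)$. The number $d(\omega)$ of eigenvalues with $\lambda_i\tau\le\log8$ also has all moments.

Consider one step of length $\tau$ and a subset of the attractor of diameter at most $r$. By Lemma \ref{diff}, its image has diameter at most $2r$, and the projection of the image onto the modes $i>d$ has diameter at most $r/4$. A ball of radius $2r$ in $\R^d$ can be covered by $33^d$ balls of radius $r/8$. So the image is a union of at most $33^d$ sets of diameter at most $r/2$. After $k$ steps we have at most $33^{kd}$ sets, still of diameter at most $r/2$.

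Consequently, for every $j$, the set $\aA(\omega)$ is covered by $\prod_{i=1}^j33^{(kd)(\theta_{-ih}\omega)}$ sets of diameter at most $2^{1-j}R(\theta_{-jh}\omega)$. By the ergodic theorem and the temperedness of $R$, its dimension is at most $\EE(kd)\log_233$.
\end{proof}

\subsection{Optimality of the threshold}

In this subsection $U=\R$ and $Q=\sigma^2$. We assume $\gamma>0$ and write $\delta=\gamma/L$. We also fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$.

If a random attractor exists, it attracts every deterministic ball. Since $\theta$ preserves $\PP$, the quantity $\sup_{|u_0|\le R}|\varphi(t,\omega,u_0)|$ is then bounded in probability as $t\to\infty$. To exclude an attractor it is thus enough to find $R$ such that
\begin{equation}\label{escape}
\PP\Big(\lim_{t\to\infty}\sup_{|u_0|\le R}|\varphi(t,\omega,u_0)|=\infty\Big)>0 .
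\end{equation}
In both examples we compute solutions explicitly, in a region where the cutoff $\chi$ equals one. The formulas are derived for smooth paths. After an integration by parts they are continuous under locally uniform convergence of the path, so they hold for $\varphi$ as long as the solution stays in the interior of that region.

\begin{theorem}\label{sharp}
For every $H\in(0,1)$ there is $C_H$ with the following property. Let $0<\lambda\le K$, $0<\gamma\le L$ and $\sigma>0$ satisfy
\[
\sigma\,\gamma^H(LK)^{1-H}>C_H\,\lambda .
\]
Then there are $A$, $F$ and $G$ satisfying {\rm(F)} and {\rm(G)} with these constants for which \eqref{eq} has no random attractor.
\end{theorem}

\begin{proof}
We use a chaotic drift, so that some initial value follows the signs of the noise. Smale's horseshoe \cite{Sma} is a smooth diffeomorphism $f$ of the two-sphere with two disjoint compact sets $D_{\pm1}$ that have the following property: for every sequence of signs $(s_k)_{k\ge0}$ there is a point $y$ with $f^k(y)\in D_{s_k}$ for all $k$. Fix $0\ne\psi\in C_c^\infty(0,1)$ and a smooth function $g_0$ on the sphere that equals $\pm1$ on $D_{\pm1}$. Then $(y,t)\mapsto g_0(y)\psi(t)$ is a smooth function on the suspension of $f$. The suspension is a closed three-manifold, and we embed it in $\R^7$.

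Extending the suspension vector field and this function, we obtain $v\in C_c^\infty(\R^7;\R^7)$ and $g\in C_c^\infty(\R^7)$. For every sequence of signs, some solution of $\xi'=v(\xi)$ stays in a fixed compact set and satisfies
\begin{equation}\label{signs}
g(\xi(k+t))=s_k\psi(t),\qquad t\in[0,1],\ k\ge0 .
\end{equation}
The functions $v,g,\psi$ are fixed once and for all.

Choose $A$ with $\lambda_1=\dots=\lambda_8=\lambda$. Let $\pi$ be the orthogonal projection onto the first eight modes, and write $\pi u=(p,q)\in\R\times\R^7$. For $p>0$ put $\xi=q/(\delta p)$, and let $\Pi_u$ be the orthogonal projection of $\R^8$ onto $(\pi u)^\perp$. For a small $\epsilon>0$ define
\[
F(u)=\epsilon K\chi(p)\,p\;\Pi_u(0,v(\xi)),\qquad G(u)=\epsilon\gamma\,\chi(p)g(\xi)\,\pi u,
\]
and $F=G=0$ for $p\le0$. These maps are smooth, supported in $\{p\ge1/2,\ |q|\le C\delta p\}$, and homogeneous of degree one for $p\ge1$. So their derivatives of every positive order are bounded. Moreover, $(F(u),u)=0$, $|F(u)|\le C\epsilon K|u|$ and $\|G(u)\|\le C\epsilon\gamma|u|$. Since $\xi$ is constant along rays,
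\[
G_j(u)=(\epsilon\gamma g(\xi))^j\chi_j(p)\,\pi u,\qquad \chi_1=\chi,\quad\chi_{j+1}=\chi\cdot(\chi_j+p\chi_j').
\]
On the support we have $|\pi u|\le Cp$ and $|D\xi|\le C/(\delta p)$. Hence $G_j$ has Lipschitz constant at most $C(\epsilon\gamma)^j/\delta\le C\epsilon^jL^j$. The same holds in $V_{-\alpha}$, because on the range of $\pi$ its norm is a multiple of $|\cdot|$. Thus (F) and (G) hold for some $\epsilon$ depending only on $H$.

Let $u_0=\pi u_0$ and $\kappa=\epsilon K/\delta$. As long as $p>1$,
\begin{equation}\label{radial}
\xi'=\kappa v(\xi),\qquad \log\frac{|u(t)|}{|u_0|}=-\lambda t+\epsilon\gamma\int_0^tg(\xi(r))\,d\omega(r).
\end{equation}
The variables $Y_k=\int\psi(\kappa r-k)\,d\omega(r)$ form a stationary ergodic Gaussian sequence. By self-similarity $\EE|Y_0|=c_1\sigma\kappa^{-H}$, where $c_1>0$ depends only on $H$. Given $\omega$, we choose $\xi(0)$ according to \eqref{signs}, with $s_k$ the sign of $Y_k$. The integral in \eqref{radial} over $[k/\kappa,(k+1)/\kappa]$ is then $|Y_k|$. Over a part of this interval it is bounded by $C\sup_{[0,1/\kappa]}|\theta_{k/\kappa}\omega|$, which is almost surely $o(k)$. So the right hand side of the second formula in \eqref{radial}, divided by $t$, converges almost surely to
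\[
-\lambda+c_1\epsilon\gamma\sigma\kappa^{1-H}=\lambda\big(c_1\epsilon^{2-H}\Theta-1\big).
\]
This is positive if $\Theta>C_H:=c_1^{-1}\epsilon^{H-2}$. In that case the right hand side is almost surely bounded below on $\R^+$. Since $\xi$ stays in a fixed compact set, we have $p\ge|u|/C$. If $|u_0|=R$ is large, then with probability at least $1/2$ the solution keeps $p>1$ for all times and tends to infinity. This is \eqref{escape}.
\end{proof}

In the setting of \cite{GGS} no nonlinear drift is needed, and the operator can be prescribed. By Weyl's law, the next theorem applies to the Dirichlet Laplacian on any bounded domain.

\begin{theorem}\label{sharp0}
Let $H>1/2$ and $F=0$, and suppose that $\lambda_{i+1}\le\varrho\lambda_i$ for all $i$. There is $C_{H,\varrho}\ge1$ with the following property. If $0<\gamma\le L$ and $\sigma\gamma^HL^{1-H}>C_{H,\varrho}\lambda_1^H$, then \eqref{eq} has no random attractor for some $G$ satisfying {\rm(G)}.
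\end{theorem}

\begin{proof}
Put $\nu=(\sigma L)^{1/H}$. The assumption reads $(\delta\nu/\lambda_1)^H>C_{H,\varrho}$, so $\nu\ge\lambda_1$. Let $k$ be the first index with $\lambda_k\ge\lambda_1+\nu$. Then $\kappa=\lambda_k-\lambda_1$ lies in $[\nu,2\varrho\nu]$. Write $p=(u,e_1)$, $q=(u,e_k)$ and $\xi=q/(\delta p)$. Fix $0\ne g\in C_c^\infty(\R)$ with $yg(y)\ge0$ for all $y$, and let
\[
G(u)=\epsilon\gamma\,\chi(p)\big(g(\xi)(pe_1+qe_k)+pe_k\big).
\]
As in the previous proof, (G) holds for a small absolute constant $\epsilon$. Take $u_0=Re_1$. As long as $p>1$,
\[
d\xi=-\kappa\xi\,dt+\epsilon L\,d\omega,\qquad d\log p=-\lambda_1dt+\epsilon\gamma g(\xi)\,d\omega .
\]
Eliminating $d\omega$, we find
\[
\log\frac{p(t)}R=-\lambda_1t+\delta\int_0^{\xi(t)}g(y)\,dy+\delta\kappa\int_0^t\xi(r)g(\xi(r))\,dr .
\]
The middle term is bounded. Up to an exponentially decaying term, $\xi$ is a stationary ergodic fractional Ornstein--Uhlenbeck process. Its marginal is centered Gaussian with standard deviation $c_2\epsilon L\sigma\kappa^{-H}=c_2\epsilon(\nu/\kappa)^H$, where $c_2>0$ depends only on $H$. Since $\nu/\kappa\in[1/(2\varrho),1]$, the time average of $\xi g(\xi)$ converges almost surely to a number that is at least some $c_3(H,\varrho)>0$.

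The right hand side therefore grows at a linear rate of at least $c_3\delta\nu-\lambda_1$. This rate is positive if $C_{H,\varrho}\ge c_3^{-H}$. For large $R$ we obtain \eqref{escape} as before.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sew}]
Since $z_{s,t}$ and $E_{s,t}$ are $O(t-s)$ and $\alpha+\beta<1$, the number
\[
\zeta=\sup_{s<t}\Big(\frac{|z_{s,t}|}{(t-s)^\beta}+\frac{|z_{s,t}-E_{s,t}|_*}{(t-s)^{\alpha+\beta}}\Big)
\]
is finite. Let $y_{s,t}=\int_s^tS(t-r)(f_1+f_2)(r)\,dr$, so that $|y_{s,t}|\le(\zeta+m)(t-s)^\beta$. Fix $s<t$, and put $\tau=t-s$ and $s_i=\max\{t-2^i\tau,0\}$ for $i\ge0$. Then
\begin{equation}\label{dec}
u(t)-u(s)=(S(t)-S(s))u_0+\sum_{i:\,s_i>0}\big(S(t-s_i)-S(s-s_i)\big)y_{s_{i+1},s_i}+y_{s,t}.
\end{equation}
By \eqref{S2} and $\alpha+\beta<1$,
\begin{equation}\label{rz}
|\rho_{s,t}|_*\le4m\tau t^{\alpha-1}+(\zeta+m)\Big(4\sum_{i\ge0}\tau(2^i\tau)^{\alpha+\beta-1}+\tau^{\alpha+\beta}\Big)\le C(\zeta+m)w(s,t).
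\end{equation}
Put $\kappa'=\kappa+\epsilon(\zeta+m)$. The hypothesis and \eqref{rz} show that
$\Delta_{r,\ell}=E_{r-\ell,r}+E_{r,r+\ell}-E_{r-\ell,r+\ell}$ satisfies
\[
|\Delta_{r,\ell}|_*\le C\kappa'\ell^\beta(\ell^{\alpha+\beta}+\ell r^{\alpha-1}).
\]

Let $\Sigma_n=\sum S(t-p)E_{p,q}$, where $[p,q]$ runs over the partition of $[s,t]$ into $2^n$ equal intervals. Then $\Sigma_n\to z_{s,t}$ in $V$. With $\ell=\tau2^{-n-1}$, and with $r$ running over the midpoints of these intervals,
\[
\Sigma_{n+1}-\Sigma_n=\sum_r\Big(\big(S(t-r)-S(t-r+\ell)\big)E_{r,r+\ell}+S(t-r+\ell)\Delta_{r,\ell}\Big).
\]
We measure this in the norm $[v]=|v|+\tau^{-\alpha}|v|_*$. By \eqref{S1} and \eqref{S2},
\[
[\Sigma_{n+1}-\Sigma_n]\le C\kappa'\ell^\beta\sum_r\Big(\frac{\ell}{t-r}+\frac{\ell^{\alpha+\beta}}{(t-r)^\alpha}+\frac{\ell}{(r-s)^{1-\alpha}(t-r)^\alpha}\Big).
\]
The last fraction is at most $\ell/(r-s)+\ell/(t-r)$. So the first and the last fractions sum to at most $C(n+1)$. Also $\sum_r(t-r)^{-\alpha}\le C\tau^{1-\alpha}/\ell$. Hence
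\[
[\Sigma_{n+1}-\Sigma_n]\le C\kappa'\tau^\beta\big((n+1)2^{-n\beta}+2^{-n(\alpha+2\beta-1)}\big),
\]
which is summable by \eqref{expo}. For $\Sigma_0=S(\tau)E_{s,t}$ we have $|\Sigma_0|\le\kappa\tau^\beta$ and $|\Sigma_0-E_{s,t}|_*\le4\kappa\tau^{\alpha+\beta}$. Altogether $\zeta\le C(\kappa+\epsilon(\zeta+m))$. If $C\epsilon_0\le1/2$, this gives $\zeta\le2C(\kappa+\epsilon m)$. Together with \eqref{rz}, both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{euler}]
For $y\in U$ let $\partial_y$ denote differentiation along the vector field $G(\cdot)y$. Then $G_j(\cdot)(y_1\otimes\dots\otimes y_j)=\partial_{y_1}\cdots\partial_{y_j}\id$. Commutators of vector fields are vector fields. Therefore, if $l^i\in U^{\otimes i}$ is a Lie polynomial,
\begin{equation}\label{lie}
G_{i+j}(u)(l^i\otimes\xi)=\big(DG_j(u)[G_i(u)l^i]\big)\xi,\qquad \xi\in U^{\otimes j},\ i+j\le N.
\end{equation}
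By continuity this holds for the components of $l=\log g$, which satisfy $|l^i|\le C\tau^i$.

Let $v$ solve $v'=\sum_{i=1}^NG_i(v)l^i$ on $[0,1]$ with $v(0)=u$. By \eqref{Gj} and Gronwall's lemma, $\|G(v(t))\|\le C\|G(u)\|$. Put $k_t=e^{(1-t)l}\otimes k$, so that $|k_t^j|\le C\tau^j$ and $k_t'=-l\otimes k_t$. When we differentiate $P_{k_t}(v(t))$, the terms with $i+j\le N$ cancel by \eqref{lie}. What remains is
\[
\frac{d}{dt}P_{k_t}(v(t))=\sum_{i,j\le N,\ i+j>N}\big(DG_j(v)[G_i(v)l^i]\big)k_t^j .
\]
Hence $|P_k(v(1))-P_{g\otimes k}(u)|\le C\tau^{N+1}\|G(u)\|$. Taking for $k$ the unit element gives the same bound for $|v(1)-P_g(u)|$. Since $P_k$ has Lipschitz constant at most $N+1$, the first claim follows.

For the second claim, define $g(s)\in\gG$ by $g(s)^j=(s/\tau)^jg^j$ for $0\le s\le\tau$, and define $k(s)$ in the same way. Up to a polynomial in $s$ of degree at most $N$, the function $\Phi(u,g(s),k(s))$ equals
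\[
\sum_{j=1}^Ns^j\psi_j(s),\qquad \psi_j(s)=G_j\big(P_{g(s)}(u)\big)\tau^{-j}k^j .
\]
We expand $\psi_j$ by Taylor's formula to order $N-j$. The total polynomial part has degree at most $N$. It vanishes, because $\Phi(u,g(s),k(s))=O(s^{N+1})$ by the first claim. Therefore
\[
\Phi(u,g,k)=\tau^{N+1}\sum_{j=1}^N\int_0^1\frac{(1-q)^{N-j}}{(N-j)!}\,\psi_j^{(N+1-j)}(q\tau)\,dq .
\]
As $G_j\in C^{N+2-j}$, the integrands are $C^1$ functions of $u$, $(\tau^{-i}g^i)_i$ and $(\tau^{-i}k^i)_i$. Their derivatives are bounded by $c_R$ on the convex set where $|u|\le R$ and the other arguments have norm at most one. The mean value theorem gives the second claim.
\end{proof}

\end{document}
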